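\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\uexp}{\overline{\exp}}

\begin{document}

\title[A counting proof of the Bahturin--Zaicev inequality]
{A counting proof of the Bahturin--Zaicev inequality for graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an associative PI-algebra in characteristic zero, graded by a
finite group $G$. Aljadeff proved that $\exp(A)\le |G|^2\exp(A_e)$, as
conjectured by Bahturin and Zaicev, using graded Kemer theory and the
classification of graded simple algebras. We give a short proof directly
from the definition of codimension. It uses only the lexicographic order
on words and elementary linear algebra. With upper limits in place of
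limits, it works for every associative algebra over every field.
\end{abstract}

\maketitle

\section{Introduction}

Algebras are associative, not necessarily unital, over a field $F$. The
codimension $c_n(A)$ is the dimension of the space of multilinear
polynomials in $x_1,\dots,x_n$ modulo those that vanish identically on
$A$. We put $c_0(A)=1$ and
\[
  \uexp(A)=\limsup_{n\to\infty}c_n(A)^{1/n}\in[0,\infty].
\]
For PI-algebras in characteristic zero the limit exists \cite{GZ1,GZ2}
and is denoted by $\exp(A)$. Of course $\exp(A)=\uexp(A)$ in that case.
Our proof does not use the existence of the limit.

\begin{theorem}\label{main}
Let $A=\bigoplus_{g\in G}A_g$ be an algebra over any field, graded by a
finite group $G$ with identity element $e$. Then
\[
  \uexp(A)\le |G|^2\,\uexp(A_e).
\]
In particular, if $A$ is a PI-algebra in characteristic zero, affine or
not, then $\exp(A)\le|G|^2\exp(A_e)$.
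\end{theorem}

\subsection*{Previous results}
Bergen and Cohen \cite{BC} showed that $A$ is PI whenever $A_e$ is.
Bahturin, Giambruno and Riley \cite{BGR} made this quantitative, with
bounds in terms of $|G|$ and the degree of an identity of $A_e$.
Bahturin and Zaicev \cite{BZ} conjectured the inequality
$\exp(A)\le|G|^2\exp(A_e)$ in characteristic zero and proved special
cases. Aljadeff proved it for affine PI-algebras \cite{A1} and then for
all PI-algebras \cite{A2}, again in characteristic zero.

These two are the only earlier proofs I know. Both rest on three
substantial results:
\begin{itemize}
\item the graded representability theorem of Aljadeff and Kanel-Belov
  \cite{AB};
\item the classification of finite-dimensional graded simple algebras by
  Bahturin, Sehgal and Zaicev \cite{BSZ};
\item the Giambruno--Zaicev structural formula for the exponent
  \cite{GZ1,GZ2}.
\end{itemize}
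They then construct a long product of matrix units and radical elements,
and analyze its decompositions.

\subsection*{What is new}
The proof in Section~\ref{proofsec} needs none of these results and cites
no other theorem. Its key step is Lemma~\ref{lift}, which breaks a member
of the lexicographic monomial basis for the graded algebra $A$ into
members of the corresponding bases for $A_e$, with at most $|G|$ letters
left over. To my knowledge, Theorem~\ref{main} is also new in positive
characteristic. Section~\ref{complements}, which is not needed for
Theorem~\ref{main}, applies the same count to gradings with finite
support and to subgroups.

\subsection*{Ideas taken from elsewhere}
Bounding codimensions by lexicographic rewriting goes back to Latyshev
\cite{L}. Cutting a monomial at prefixes of equal degree, to obtain
factors in $A_e$, is a standard device used in \cite{BGR} and \cite{A1}.
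Haile and Natapov \cite{HN} treat graded monomials as Eulerian paths in
their study of matrix algebras. Encoding an Eulerian path by the order in
which it uses the exits from each vertex comes from the proof of the BEST
theorem \cite{BEST}. Combining this encoding with lexicographic rewriting
lets us use all the identities of $A_e$ at once, rather than just the
degree of one of them.

\section{The proof}\label{proofsec}

\subsection*{Reduced words}
Let $X$ be a finite set of variables from $x_1<x_2<\cdots$. An
\emph{arrangement} of $X$ is a word in the letters of $X$ that uses each
exactly once. We order the arrangements of $X$ lexicographically.

Fix a map $\gamma\colon X\to G$. The \emph{degree} of a word is
$\gamma(y_1\cdots y_r)=\gamma(y_1)\cdots\gamma(y_r)$, and the empty word
has degree $e$. By multiplication in $A$, every arrangement of a nonempty
$X$ defines a function
\[
  \prod_{x\in X}A_{\gamma(x)}\longrightarrow A.
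\]
Call an arrangement \emph{$\gamma$-reduced} if its function is not in the
linear span of the functions of smaller arrangements. The
$\gamma$-reduced arrangements give a basis of the space $V_\gamma$
spanned by all these functions.

When $\gamma$ is constantly $e$ we say \emph{$e$-reduced}, and we declare
the empty word reduced. By the definition of codimension,
\begin{equation}\label{ered}
  \text{a set of $m$ variables has exactly $c_m(A_e)$ $e$-reduced
  arrangements.}
\end{equation}

From now on $X=\{x_1,\dots,x_n\}$ with $n\ge1$. A multilinear polynomial
vanishes on $A$ if and only if it vanishes on all tuples of homogeneous
elements. So the multilinear polynomials modulo identities embed in
$\bigoplus_\gamma V_\gamma$, and
\begin{equation}\label{sum}
  c_n(A)\le\sum_{\gamma\colon X\to G}
  \#\{\text{$\gamma$-reduced arrangements of $X$}\}.
\end{equation}

\subsection*{Exit lists}
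Fix $\gamma$. Read an arrangement $w$ of $X$ as a walk on $G$ that starts
at $e$ and in which a letter $x$ takes us from the current element $g$ to
$g\gamma(x)$. Thus we say that $x$ \emph{leaves $g$} if the part of $w$
before $x$ has degree $g$. The \emph{exit list} $w_g$ is the word formed
by the letters that leave $g$, in their order of appearance in $w$.

\begin{lemma}\label{decode}
For fixed $\gamma$, the exit lists $(w_g)_{g\in G}$ determine $w$.
\end{lemma}

\begin{proof}
Suppose a proper prefix $u$ of $w$ is known, beginning with the empty
one. The next letter of $w$ is the first letter of $w_{\gamma(u)}$ that
does not occur in $u$.
\end{proof}

\begin{lemma}\label{lift}
If $w$ is $\gamma$-reduced and $w_g=z_1\cdots z_m$ with $m\ge1$, then
$z=z_1\cdots z_{m-1}$ is $e$-reduced.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Cut $w$ immediately before each $z_j$:
\[
  w=u\,B(z_1)\cdots B(z_{m-1})\,v.
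\]
Here the block $B(z_j)$ begins with $z_j$, and $v$ begins with $z_m$. The
prefixes before $z_j$ and before $z_{j+1}$ both have degree $g$, so every
block has degree $e$.

For an arrangement $t=t_1\cdots t_{m-1}$ of $\{z_1,\dots,z_{m-1}\}$, put
\[
  \widehat t=u\,B(t_1)\cdots B(t_{m-1})\,v.
\]
This is an arrangement of $X$, and $\widehat z=w$. Moreover, $t<z$
implies $\widehat t<w$. Indeed, if $t$ and $z$ first differ in position
$j$, then $\widehat t$ and $w$ share the prefix
$uB(z_1)\cdots B(z_{j-1})$, and their next letters are $t_j<z_j$.

Suppose $z$ is not $e$-reduced. Then $A_e$ satisfies an identity
$z=\sum_{t<z}\alpha_t t$ with $\alpha_t\in F$. Give each $x\in X$ any
value in $A_{\gamma(x)}$. The blocks then take values in $A_e$, so we may
substitute $B(z_j)$ for $z_j$ in this identity. Multiplying by $u$ on the
left (if $u$ is nonempty) and by $v$ on the right gives
\[
  w=\sum_{t<z}\alpha_t\,\widehat t
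  \qquad\text{on }\prod_{x\in X}A_{\gamma(x)}.
\]
Every $\widehat t$ here is smaller than $w$, so $w$ is not
$\gamma$-reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\uexp(A_e)$ is finite. Take any real
$d>\uexp(A_e)$, and choose $C\ge1$ such that
\begin{equation}\label{growth}
  m\,c_{m-1}(A_e)\le Cd^m\qquad\text{for all }m\ge1.
\end{equation}

Fix $\gamma$. By Lemma~\ref{decode}, we can count the $\gamma$-reduced
arrangements by counting their families of exit lists. First choose, for
each letter, the element of $G$ that it leaves. There are at most $|G|^n$
choices. This fixes the set of letters in each $w_g$; let $n_g$ be its
size, so that $\sum_g n_g=n$.

If $n_g\ge1$, there are at most $n_g$ choices for the last letter of
$w_g$. By Lemma~\ref{lift} and \eqref{ered}, there are then at most
$c_{n_g-1}(A_e)$ choices for the rest of $w_g$. So there are at most
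$Cd^{n_g}$ choices for $w_g$, and this also holds if $n_g=0$. Hence the
number of $\gamma$-reduced arrangements is at most
\[
  |G|^n\prod_{g\in G}Cd^{n_g}=C^{|G|}\,|G|^n d^n.
\]
There are $|G|^n$ maps $\gamma$, so \eqref{sum} gives
\begin{equation}\label{bound}
  c_n(A)\le C^{|G|}\bigl(|G|^2d\bigr)^n .
\end{equation}
Taking $n$th roots gives $\uexp(A)\le|G|^2d$. Now let $d$ decrease to
$\uexp(A_e)$.
\end{proof}

\begin{example}
Let $G=\mathbb Z/2\mathbb Z$, with $x_1,x_4$ odd and $x_2,x_3,x_5,x_6$
even. The word $w=x_3x_1x_5x_4x_2x_6$ has exit lists $w_0=x_3x_1x_2x_6$
and $w_1=x_5x_4$. Cutting before the letters of $w_0$ gives
$w=(x_3)(x_1x_5x_4)(x_2)\,x_6$. If the even part of $A$ is commutative,
its identity $x_3x_1x_2=x_1x_2x_3$ rewrites $w$ as the smaller word
$(x_1x_5x_4)(x_2)(x_3)\,x_6$.
\end{example}

\section{Complements}\label{complements}

\subsection*{Sharpness}
It is well known that the constant $|G|^2$ cannot be lowered. Index the
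rows and columns of $A=M_{|G|}(F)$ by $G$, and give the matrix unit
$E_{g,h}$ degree $g^{-1}h$. Then $A_e$ is the diagonal algebra, of
exponent $1$, while $\exp(A)=|G|^2$ in characteristic zero \cite{GZ1}.

\subsection*{Finite support}
Bahturin and Zaicev \cite{BZ} consider gradings with finite support. The
proof covers this setting too.

\begin{proposition}
Let $A$ be graded by an arbitrary group $G$, and suppose that
$S=\{g:A_g\ne0\}$ is finite. Then $\uexp(A)\le|S|^2\,\uexp(A_e)$.
\end{proposition}

\begin{proof}
A $\gamma$-reduced arrangement defines a nonzero function. So each of its
letters and each of its prefixes has degree in $S'=S\cup\{e\}$. Both
factors $|G|^n$ in the count can therefore be replaced by $|S'|^n$, and
the product over $G$ by a product over $S'$. This gives
$\uexp(A)\le|S'|^2\,\uexp(A_e)$. If $S'\ne S$, then $A_e=0$ and the right
side is zero.
\end{proof}

\subsection*{Graded codimensions and subgroups}
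Let $G$ be finite again. The right side of \eqref{sum} is the usual
graded codimension $c_n^G(A)$, so the proof gives \eqref{bound} for
$c_n^G(A)$ as well. Put $c_0^G(A)=1$ and
$\uexp^G(A)=\limsup_n c_n^G(A)^{1/n}$. For a subgroup $K$, let
$A_K=\bigoplus_{g\in K}A_g$.

To treat non-affine algebras, Aljadeff \cite{A2} proved a structural
version of the next inequality, for finite-dimensional algebras over
algebraically closed fields of characteristic zero. It also follows by
counting.

\begin{proposition}
For any $G$-graded algebra $A$ over any field and any subgroup $K$ of the
finite group $G$,
\[
  \uexp^G(A)\le[G:K]^2\,\uexp^K(A_K).
\]
\end{proposition}

\begin{proof}
Put $k=[G:K]$. We may assume that the right side is finite. Take
$d>\uexp^K(A_K)$ and $C\ge1$ with $m\,c^K_{m-1}(A_K)\le Cd^m$ for all
$m\ge1$.

The number $c_n^G(A)$ counts the pairs $(\gamma,w)$ in which
$w=y_1\cdots y_n$ is a $\gamma$-reduced arrangement of $X$. Given such a
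pair, put $p_i=\gamma(y_1\cdots y_i)$ for $0\le i\le n$. Say that $y_i$
\emph{leaves} the coset $p_{i-1}K$ and \emph{enters} the coset $p_iK$.
Each left coset $T$ now has an exit list $w_T=z_1\cdots z_m$. If $m\ge1$,
cut $w$ before each $z_j$. For $j<m$ the block $B(z_j)$ has a degree
$\delta_T(z_j)$ in $K$. The proof of Lemma~\ref{lift}, with $B(z_j)$ now
taking values in $A_{\delta_T(z_j)}$, shows that $z_1\cdots z_{m-1}$ is
$\delta_T$-reduced for the $K$-graded algebra $A_K$. So, once its $m$
letters are known, there are at most $m\,c^K_{m-1}(A_K)$ possibilities
for $(w_T,\delta_T)$.

Record the following data:
\begin{enumerate}
\item[(i)] the cosets that each letter leaves and enters (at most
  $k^{2n}$ choices);
\item[(ii)] all the pairs $(w_T,\delta_T)$ (at most $C^kd^n$ choices,
  given (i));
\item[(iii)] $p_n$ and, for each nonempty $w_T$, the degree of the prefix
  of $w$ before the first letter of $w_T$ (at most $|G|^{k+1}$ choices).
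\end{enumerate}
Items (i) and (ii) determine $w$: start at $K$, and repeatedly read the
first unused letter in the exit list of the current coset and move to the
coset it enters. Items (ii) and (iii) then determine every $p_i$, since
the degree of the prefix before $z_{j+1}$ is the degree of the prefix
before $z_j$ multiplied on the right by $\delta_T(z_j)$. Finally
$\gamma(y_i)=p_{i-1}^{-1}p_i$. Therefore
\[
  c_n^G(A)\le|G|^{k+1}C^k(k^2d)^n .
\]
Take $n$th roots and let $d$ decrease to $\uexp^K(A_K)$.
\end{proof}

\end{document}
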